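# The resolution limit and the minimax rate for spot volatility in pure-jump semimartingales

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study spot volatility in a semimartingale driven by a symmetric $\beta$-stable process with an unknown adapted drift. Yan, Chen and Li developed inference when $\beta>1/(1+\lambda)$, where $\lambda\le1$ is the Hölder index of the drift, and left the range $\beta\le1/2$ open. We treat every $\beta\in(0,2)$. We determine exactly which window lengths permit informative and uniformly valid confidence intervals, and we construct such intervals. We also determine the minimax rate of estimation and attain it without knowledge of $\beta$. This rate is polynomially faster than the earlier rates wherever those apply.

## 1. Setting and previous results

We observe
$$X_s=X_0+\int_0^s b_r\,dr+\int_0^s\sigma_{r-}\,dZ_r$$
at the times $i\Delta$, $0\le i\le n$, where $\Delta=1/n$. The processes $b$ and $\sigma$ are adapted and càdlàg. The Lévy process $Z$ satisfies
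$$E[e^{i\xi(Z_s-Z_r)}\mid\mathcal F_r]=e^{-(s-r)|\xi|^\beta/2},\qquad r\le s,$$
with $\beta\in(0,2)$. The target is $\sigma_t$ at a given $t\in[0,1]$.

Fix $\kappa\in(0,1]$, $\lambda\in[0,1]$ and $q\in[2,\infty]$. For $K\ge2$, let $\mathcal M(K)$ be the class of models in which, for all $r,s\in[0,1]$,
$$|b_s|\le K,\quad K^{-1}\le\sigma_s\le K,\quad \|\sigma_s-\sigma_r\|_2\le K|s-r|^\kappa,\quad \|b_s-b_r\|_q\le2K|s-r|^\lambda .$$
Here $\|\cdot\|_q$ is the $L^q(P)$ norm.

After localization, Assumption 1 of Yan, Chen and Li [YCL] is the case $\lambda=0$, in which the drift is merely bounded. Their Assumption 2 is the case $q=2$, $\lambda=\tilde\kappa$. The case $q=\infty$ describes pathwise Hölder drifts. Put
$$a=\frac{\kappa}{2\kappa+1},\qquad d=1+\lambda-\frac1\beta .$$

To my knowledge, the best previous results are those of [YCL]. All of them require $d>0$.

* **Fixed windows** (their Theorems 1–2). The normalized power variation of order $r$ of a fixed number of returns, or of their differences, is coupled to a pivot with error $O_P(\Delta^{(r\wedge1)(\kappa\wedge d)})$. They state as an open problem whether such an approximation holds for $\beta\le1/2$ in the presence of drift.
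* **Growing windows** (their Theorems 3–6). Local power variations have Gaussian or stable limits at polynomial rates. The exponents are bounded away from $a$, as shown at the end of Section 2. No lower bound is given.

Chen, Li, Xie and Yan [CLXY] later proved uniform consistency of block power variations for $\beta>1$.

Several ingredients below come from earlier work. Fixed-$k$ volatility inference is due to [BLL], and inference from a fixed number of extreme order statistics appears in [MW]. Second differences are used in [T]. In jump-activity estimation, exceedance counts are used in [AJ], smoothed counts in [JKLM], and bias cancellation across time scales in [B]. Our lower bounds are in the spirit of [JR], where jumps imitate a Brownian component. Here the drift imitates the jumps.

## 2. Results

Constants $c,C>0$ do not depend on $n$, on $t$, on the tuning parameters, or on the model within $\mathcal M(K)$. Every $O_P$ bound and every limit in law holds along any sequence of models in $\mathcal M(K)$. By stopping, these statements also hold under the localized assumptions of [YCL].

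For $u>0$ define
$$p=p(u)=\Delta u^{-\beta},\qquad B(u)=\frac\Delta u\min\{1,\Delta^\lambda p(u)^{-1/q}\}.$$
The function $B(u)$ will measure the relative distortion that the drift can cause at jump size $u$. It is continuous and decreases strictly from $\infty$ to $0$. It satisfies $B(\Delta^{1/\beta})=\Delta^d$ and
$$L^{-1}B(u)\le B(Lu)\le L^{-(1-\beta/q)}B(u)\qquad(L\ge1).\tag{1}$$
For $x\ge0$, the unique solution of $B(u)=u^{x\beta}$ is $u=\Delta^{\varpi(x)}$, where
$$\varpi(x)=\max\Big\{\frac1{1+x\beta},\ \frac{1+\lambda-1/q}{1+x\beta-\beta/q}\Big\}.$$

A *window* is a deterministic interval $[\tau,\tau+h]\subset[0,1]$ containing $t$, with $\tau\in\Delta\mathbb Z$ and $h=2m\Delta$. The integer $m\ge1$ may depend on $n$. Put $t_j=\tau+2j\Delta$ and, for $1\le j\le m$,
$$D_j=X_{t_j}-2X_{t_j-\Delta}+X_{t_{j-1}},\qquad S_j=\Delta^{-1/\beta}(Z_{t_j}-2Z_{t_j-\Delta}+Z_{t_{j-1}}).$$
The $S_j$ are independent copies of a variable $S$ with $Ee^{i\xi S}=e^{-|\xi|^\beta}$.

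### 2.1 The resolution limit

Fix $k\ge1$ and $\alpha\in(0,1)$. Let $D_{(k)}$ be the $k$-th largest of the $|D_j|$. Let $W_m$ be $m^{-1/\beta}$ times the $k$-th largest of the $|S_j|$, and let $z_m(\cdot)$ be its quantile function. Define
$$h_n^*=\Delta^{\beta\varpi(0)}.$$

**Theorem 1.** Let $\beta\in(0,2)$ and $h\to0$.

**(a)** For any sequence $m$, bounded or not,
$$\max_{j\le m}\Big|\frac{D_j}{\sigma_t(m\Delta)^{1/\beta}}-\frac{S_j}{m^{1/\beta}}\Big|=O_P\big(h^\kappa+B((m\Delta)^{1/\beta})\big).$$

**(b)** Suppose $m\ge k$ and $h/h_n^*\to\infty$. The interval
$$\Big[\frac{D_{(k)}}{(m\Delta)^{1/\beta}z_m(1-\alpha/2)},\ \frac{D_{(k)}}{(m\Delta)^{1/\beta}z_m(\alpha/2)}\Big]$$
covers $\sigma_t$ with probability tending to $1-\alpha$, uniformly over each $\mathcal M(K)$. The ratio of its endpoints is bounded in $n$. If also $m\to\infty$, then, with $c_\beta=\frac2\pi\Gamma(\beta)\sin\frac{\pi\beta}2$,
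$$c_\beta\, m\Delta\,(\sigma_t/D_{(k)})^\beta\ \Rightarrow\ \mathrm{Gamma}(k,1).\tag{2}$$

**(c)** Suppose $h/h_n^*$ is bounded along a subsequence. Let $\mathcal C_n$ be any confidence set computed from the $2m$ increments in the window, such that
$$\liminf_n\inf_{\mathcal M(K)}P(\sigma_t\in\mathcal C_n)\ge1-\alpha\quad\text{for every }K.$$
Let $P_v$ be the law of $X=vZ$. Then, along that subsequence,
$$\liminf_n P_v(w\in\mathcal C_n)\ge1-\alpha\quad\text{for all }v,w>0.$$

In (c), every false value is covered at the nominal level. So informative and uniformly valid inference is possible **if and only if** $h/h_n^*\to\infty$.

This answers the open problem of [YCL]. We have $h_n^*\ge\Delta$ exactly when $\beta\le1/(1+\lambda)$. In that range, which always contains $(0,1/2]$, no procedure based on a fixed number of adjacent returns is both informative and uniformly valid. A fixed number of *order statistics* from a longer window works for every $\beta$, with no smoothness of the drift. For example, $h_n^*=n^{-\beta}$ for bounded drift and $\beta\le1$, and $h_n^*=n^{-2\beta}$ for pathwise Lipschitz drift.

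Part (a) also sharpens the coupling of [YCL] in their own range. Let $m$ be fixed and $d>0$. Since $S_j\neq0$ almost surely and $|x|^r$ is smooth away from $0$, for every $r>0$ we get
$$\frac1m\sum_j\frac{|D_j|^r}{\sigma_t^r\Delta^{r/\beta}}-\frac1m\sum_j|S_j|^r=O_P(\Delta^{\kappa\wedge d}).$$
The factor $r\wedge1$ in their exponent is therefore unnecessary.

### 2.2 The minimax rate

Fix an even $C^\infty$ function $\varphi$ that is nondecreasing on $[0,\infty)$, equals $0$ on $[-1,1]$, and equals $1$ outside $(-2,2)$. Given a threshold $u\ge\Delta^{1/\beta}$, so that $p\le1$, set
$$F(s)=E\varphi(sp^{1/\beta}S),\qquad V(s)=\operatorname{Var}\varphi(sp^{1/\beta}S).$$
Our estimator is
$$\hat\sigma=F^{-1}(\bar\varphi)\in[0,\infty],\qquad\bar\varphi=\frac1m\sum_{j=1}^m\varphi(D_j/u).$$
Define
$$u_n=\max\{\Delta^{1/\beta},\Delta^{\varpi(a)}\},\qquad\varepsilon_n=u_n^{a\beta},\qquad h_n=\varepsilon_n^{1/\kappa}.$$
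Then $\varepsilon_n=n^{-\rho}$ with $\rho=a\min\{1,\beta\varpi(a)\}$, and
$$B(u_n)\le\varepsilon_n,\qquad\varepsilon_n^2h_n=u_n^\beta,\qquad h_n/\Delta\to\infty.\tag{3}$$
In the setting of [YCL], where $q=2$,
$$\boxed{\ \rho=\min\Big\{\frac\kappa{2\kappa+1},\ \max\Big(\frac{\kappa\beta}{2\kappa+1+\kappa\beta},\ \frac{(1+2\lambda)\kappa\beta}{4\kappa+2-\beta}\Big)\Big\}.\ }$$

**Theorem 2.** Let $\beta\in(0,2)$.

**(a)** If $u\ge\Delta^{1/\beta}$ and $4KB(u)\le1$, then
$$\sup_{\mathcal M(K)}E\big[1\wedge|\hat\sigma-\sigma_t|\big]\le C\big(h^\kappa+B(u)+(u^\beta/h)^{1/2}\big).$$

**(b)** For all large $n$, with the infimum over all estimators based on the whole sample,
$$c\,n^{-\rho}\le\inf_{T_n}\sup_{\mathcal M(K)}E|T_n-\sigma_t|\le C\,n^{-\rho}.$$
The lower bound also holds in probability:
$$\inf_{T_n}\sup_{\mathcal M(K)}P(|T_n-\sigma_t|\ge cn^{-\rho})\ge1/4.$$

**(c)** If $u\ge\Delta^{1/\beta}$, $u^\beta/h\to0$ and $h^\kappa+B(u)=o((u^\beta/h)^{1/2})$, then
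$$\sqrt m\,\frac{F'(\hat\sigma)}{\sqrt{V(\hat\sigma)}}\,(\hat\sigma-\sigma_t)\Rightarrow N(0,1).$$

In (c) we may take $u=u_n$ and $h\asymp h_n/\ell_n$, with $\ell_n\to\infty$ arbitrarily slowly. This gives confidence intervals of length $O_P(n^{-\rho}\sqrt{\ell_n})$.

**Theorem 3.** Given $\kappa,\lambda,q$, there are estimators $\hat\beta$ and $\tilde\sigma$, depending on neither $\beta$ nor $K$, such that for every $\beta\in(0,2)$ and some $\delta>0$,
$$\hat\beta-\beta=O_P(n^{-\rho-\delta}),\qquad\tilde\sigma-\sigma_t=O_P(n^{-\rho}).$$
The limit (2) remains valid with $\hat\beta$ in place of $\beta$.

### 2.3 Comparison with the earlier rates

For a power $r\in(0,\beta)$, put $g=\min\{1/2,1-r/\beta\}$. The window restrictions in Theorems 3–6 of [YCL] force their rate exponent to be smaller than
$$\min\Big\{d,\ \Big(\frac1g+\frac1{\kappa(r\wedge1)}\Big)^{-1}\Big\}.$$
The supremum over $r$ of the second entry is strictly less than $a$. Indeed, since $\beta<2$, the pair $(g,r\wedge1)$ stays away from $(1/2,1)$.

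If $d\ge a$, then $\rho=a$. If $d<a$, then $u_n>\Delta^{1/\beta}$ and $\varepsilon_n=B(u_n)<\Delta^d$, so $\rho>d$. The improvement is therefore polynomial for all parameter values.

For example, take $q=2$ and $\kappa=\lambda=1/2$. Then $\rho=\min\{1/4,\beta/(4-\beta)\}$.

| $\beta$ | 1.6 | 1 | 0.8 | 0.5 |
|---|---|---|---|---|
| Supremum of the exponents in [YCL] | 0.223 | 0.172 | 0.075 | no result |
| Minimax exponent $\rho$ | 1/4 | 1/4 | 1/4 | 1/7 |

The lower bounds use drifts that react to the past of $Z$, as the model permits. I do not claim that they persist when the drift is required to be independent of $Z$.

## 3. Three lemmas

We use two standard facts about stable laws. First, $P(|S|>x)\sim c_\beta x^{-\beta}$ as $x\to\infty$ [N, Theorem 1.2]. Second, the density $f$ of $S$ is even and satisfies
$$f(x)\asymp(1+|x|)^{-1-\beta},\qquad|xf'(x)|\le C_0f(x).\tag{4}$$
Indeed, the radial profile $f_\nu$ of the isotropic stable density in $\mathbb R^\nu$ is positive and continuous, and $f_\nu(r)\sim c\,r^{-\nu-\beta}$ [BG, Theorem 2.1]. Taking a marginal gives $f'(x)=-2\pi xf_3(|x|)$, and (4) follows.

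Throughout, $\psi$ denotes $\varphi$ or $\varphi^2$. Since $1-\psi$ is smooth and compactly supported, there is a Schwartz function $\gamma_\psi$ with
$$\psi(x)=\int(1-e^{i\xi x})\gamma_\psi(\xi)\,d\xi.$$
Consequently,
$$G_\psi(x):=E\psi(x^{1/\beta}S)=\int(1-e^{-x|\xi|^\beta})\gamma_\psi(\xi)\,d\xi.\tag{5}$$

**Lemma 1 (freezing the volatility).** Let $H$ be bounded and predictable, $I=(r,r+\ell]$, and $Y=\int_IH\,dZ$. Let $\varsigma\ge0$ be bounded and $\mathcal F_r$-measurable. For all $u>0$,
$$\Big|E[\psi(Y/u)\mid\mathcal F_r]-G_\psi\Big(\frac{\ell\varsigma^\beta}{2u^\beta}\Big)\Big|\le Cu^{-\beta}E\Big[\int_I\big||H_s|^\beta-\varsigma^\beta\big|\,ds\ \Big|\ \mathcal F_r\Big].\tag{6}$$
In particular, for all $x>0$,
$$P(|Y|>x)\le Cx^{-\beta}E\int_I|H_s|^\beta ds.\tag{7}$$

*Proof.* Put
$$U_s=\exp\Big(i\xi\int_r^sH\,dZ-\tfrac12|\xi|^\beta\varsigma^\beta(r+\ell-s)\Big),$$
so that $|U_s|\le1$. By Itô's formula and the symmetry of the Lévy measure,
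$$U_s-\tfrac12|\xi|^\beta\int_r^sU_v(\varsigma^\beta-|H_v|^\beta)\,dv$$
is a local martingale. It is bounded, hence a martingale. Therefore
$$\big|E[e^{i\xi Y}\mid\mathcal F_r]-e^{-\ell\varsigma^\beta|\xi|^\beta/2}\big|\le\tfrac12|\xi|^\beta E\Big[\int_I\big||H_s|^\beta-\varsigma^\beta\big|\,ds\ \Big|\ \mathcal F_r\Big].$$
Replace $\xi$ by $\xi/u$ and integrate against $|\gamma_\psi|$ to obtain (6). For (7), take $\varsigma=0$ and $u=x/2$. ∎

Write $D_j=A_j+Y_j$, where
$$A_j=\int_{t_{j-1}}^{t_j-\Delta}(b_{s+\Delta}-b_s)\,ds,\qquad Y_j=\int_{t_{j-1}}^{t_j}\iota_s\sigma_{s-}\,dZ_s.$$
Here $\iota_s=-1$ on the first half of $(t_{j-1},t_j]$ and $\iota_s=1$ on the second half. The definition of $\mathcal M(K)$ gives
$$|A_j|\le2K\Delta,\qquad\|A_j\|_q\le2K\Delta^{1+\lambda}.\tag{8}$$

**Lemma 2 (removing the drift).** If $4KB(u)\le1$, then
$$E|\psi(D_j/u)-\psi(Y_j/u)|\le Cp\,B(u).$$

*Proof.* By (8), for at least one $\ell\in\{q,\infty\}$,
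$$\delta:=\frac{\|A_j\|_\ell}{up^{1/\ell}}\le2KB(u)\le\frac12.$$
The function $\psi$ is Lipschitz, takes values in $[0,1]$, and vanishes on $[-1,1]$. Hence
$$|\psi(D_j/u)-\psi(Y_j/u)|\le C\frac{|A_j|}u1_{\{|Y_j|>u/2\}}+1_{\{|A_j|>u/2\}}.$$
By (7), $P(|Y_j|>u/2)\le Cp$. Hölder's inequality bounds the mean of the first term by $C\delta p^{1/\ell}p^{1-1/\ell}=C\delta p$. The second term vanishes almost surely if $\ell=\infty$. Otherwise, Markov's inequality bounds its mean by $(2\delta)^\ell p\le2\delta p$. ∎

Apply Lemma 1 with $\varsigma=\sigma_\tau$, and note that $x\mapsto x^\beta$ is Lipschitz on $[1/K,K]$. Together with Lemma 2, this gives, whenever $4KB(u)\le 1$,
$$E\Big|E[\psi(D_j/u)\mid\mathcal F_{t_{j-1}}]-G_\psi(p\sigma_\tau^\beta)\Big|\le Cp\,(h^\kappa+B(u)).\tag{9}$$

**Lemma 3 (inversion).** The function $F$ is an increasing bijection from $(0,\infty)$ to $(0,1)$. Uniformly in $p\in(0,1]$ and $s\in J:=[1/(2K),2K]$,
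$$F(s)\asymp F'(s)\asymp V(s)\asymp p,\qquad|F''(s)|+|V'(s)|\le Cp.$$
Consequently, for $s\in[1/K,K]$,
$$1\wedge|\hat\sigma-s|\le Cp^{-1}|\bar\varphi-F(s)|.\tag{10}$$

*Proof.* Put $U=sp^{1/\beta}S$. Then $sF'(s)=E[U\varphi'(U)]$ and $s^2F''(s)=E[U^2\varphi''(U)]$, with analogous formulas for $\varphi^2$. The function $y\varphi'(y)$ is nonnegative and not identically zero, so $F'>0$. The limits of $F$ at $0$ and $\infty$ follow by dominated convergence.

The derivatives of $\varphi$ are supported in $\{1\le|y|\le2\}$. For $s\in J$, (4) shows that the density of $U$ on this set is $\asymp p$. This gives the bounds on $F'$, $F''$ and $V'$.

Also $P(|U|>1)\asymp P(|U|\ge2)\asymp p$ and $P(|U|\le1)\ge c$. The remaining bounds follow from
$$P(|U|\le1)P(|U|\ge2)\le V(s)\le F(s)\le P(|U|>1).$$
Finally, (10) follows from the monotonicity of $F$ and the bound $F'\ge cp$ on $[s-\frac1{2K},s+\frac1{2K}]\subset J$. ∎

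## 4. The positive results

### Proof of Theorem 1(a)

Let $u=(m\Delta)^{1/\beta}$, so that $p=1/m$. Decompose
$$D_j-\sigma_t\Delta^{1/\beta}S_j=A_j+R_j+(\sigma_\tau-\sigma_t)\Delta^{1/\beta}S_j,\qquad R_j=\int_{t_{j-1}}^{t_j}\iota_s(\sigma_{s-}-\sigma_\tau)\,dZ_s.$$
By (8),
$$\big\|\max_j|A_j|\big\|_q\le2K\min\{\Delta,m^{1/q}\Delta^{1+\lambda}\}=2KuB(u).$$
By (7) and a union bound, $P(\max_j|R_j|>x)\le Cx^{-\beta}h^{1+\kappa\beta}$. Thus $\max_j|R_j|=O_P(uh^\kappa)$.

Finally, $\max_j|S_j|=O_P(m^{1/\beta})$ and $\sigma_\tau-\sigma_t=O_P(h^\kappa)$. Dividing by $\sigma_tu$ proves the claim. ∎

### Proof of Theorem 1(b)

We have $(m\Delta)^{1/\beta}/\Delta^{\varpi(0)}=(h/(2h_n^*))^{1/\beta}\to\infty$ and $B(\Delta^{\varpi(0)})=1$. By (1), the bound in part (a) tends to zero. Order statistics are 1-Lipschitz in the maximum norm, so
$$\frac{D_{(k)}}{\sigma_t(m\Delta)^{1/\beta}}=W_m+o_P(1).$$
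As $m\to\infty$, for $x>0$,
$$P(W_m\le x)=P\big(\mathrm{Bin}(m,P(|S|>xm^{1/\beta}))<k\big)\to P\big(\mathrm{Poisson}(c_\beta x^{-\beta})<k\big).$$
The limit equals $P(\mathrm{Gamma}(k,1)>c_\beta x^{-\beta})$, which proves (2).

Every subsequence has a further subsequence on which $m$ is constant or tends to infinity. Along it, $W_m$ converges in law to a positive variable whose distribution function is continuous and strictly increasing on $(0,\infty)$. The two quantiles therefore have positive finite limits, and the coverage tends to $1-\alpha$. This holds along any sequence of models in $\mathcal M(K)$, which gives uniformity. ∎

### Proof of Theorem 2(a) and the upper bound in 2(b)

Let $\zeta_j=\varphi(D_j/u)-E[\varphi(D_j/u)\mid\mathcal F_{t_{j-1}}]$. These are martingale differences bounded by $1$. By (9) and Lemma 3, $E\zeta_j^2\le E\varphi(D_j/u)\le Cp$. Since $G_\varphi(ps^\beta)=F(s)$, (9) also gives
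$$E\Big|\bar\varphi-F(\sigma_\tau)-\frac1m\sum_j\zeta_j\Big|\le Cp\,(h^\kappa+B(u)).\tag{11}$$
Using $mp=h/(2u^\beta)$, we obtain
$$p^{-1}E|\bar\varphi-F(\sigma_\tau)|\le C\big(h^\kappa+B(u)+(u^\beta/h)^{1/2}\big).\tag{12}$$
Part (a) follows from (10) and $E|\sigma_\tau-\sigma_t|\le Kh^\kappa$.

Now take $u=u_n$ and $h\asymp h_n$. By (3), the bound is $C\varepsilon_n$. The projection of $\hat\sigma$ onto $[1/K,K]$ has error at most $K(1\wedge|\hat\sigma-\sigma_t|)$. This proves the upper bound in (b). ∎

### Proof of Theorem 2(c)

Applying (9) to both $\varphi$ and $\varphi^2$ gives
$$E\big|E[\zeta_j^2\mid\mathcal F_{t_{j-1}}]-V(\sigma_\tau)\big|\le Cp\,(h^\kappa+B(u))=o(p).$$
Since $\sigma_\tau$ is $\mathcal F_{t_0}$-measurable, the variables $\zeta_j/\sqrt{mV(\sigma_\tau)}$ are martingale differences. They are bounded by $C(mp)^{-1/2}\to0$, and the sum of their conditional variances tends to $1$ in $L^1$. The martingale central limit theorem [HH, Section 3.2] and (11) yield
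$$\sqrt m\,\frac{F(\hat\sigma)-F(\sigma_\tau)}{\sqrt{V(\sigma_\tau)}}\Rightarrow N(0,1).$$
By part (a), $\hat\sigma-\sigma_\tau\to0$ in probability. Lemma 3 then gives $V(\hat\sigma)/V(\sigma_\tau)\to1$ in probability and
$$F(\hat\sigma)-F(\sigma_\tau)=F'(\hat\sigma)(\hat\sigma-\sigma_\tau)(1+o_P(1)).$$
Replacing $\sigma_\tau$ by $\sigma_t$ changes the statistic by $O_P(\sqrt{mp}\,h^\kappa)=o_P(1)$. ∎

## 5. The lower bounds

Both lower bounds come from one construction. During the first part of each sampling interval, the drift is zero and $Z$ makes some move. During the remainder, the drift rescales that move, truncated at size $u$. The result has the law produced by a change of volatility, up to a discrepancy that comes only from moves larger than $u$.

**Lemma 4 (drift imitates volatility).** Fix $w>0$, $\omega\in(0,1)$ and $\Lambda\ge1$. Let $u>0$ and $c_0,\dots,c_{n-1}\in[1/\Lambda,\Lambda]$, and put $\theta=\max_i|c_i-1|$. There is a continuous adapted drift $b$ with the following two properties, where $C$ depends only on $\beta,q,w,\omega,\Lambda$.

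(i) For all $r,s$,
$$|b_s|\le\frac{C\theta}{B(u)},\qquad\|b_s-b_r\|_q\le\frac{C\theta}{B(u)}|s-r|^\lambda.\tag{13}$$

(ii) Let $\mathsf P$ be the law of the $n$ increments of $X=\int b\,ds+wZ$. Let $\mathsf Q$ be the law of independent variables distributed as $w(\omega c_i^\beta+1-\omega)^{1/\beta}Z_\Delta$. Then
$$\mathrm{TV}(\mathsf P,\mathsf Q)^2\le C\min\{1,p(u)\}\sum_i(c_i-1)^2.\tag{14}$$

*Proof.* Put
$$\xi_i=Z_{(i+\omega)\Delta}-Z_{i\Delta},\qquad\xi_i'=Z_{(i+1)\Delta}-Z_{(i+\omega)\Delta},\qquad[x]_u=\max\{-u,\min\{x,u\}\}.$$
Choose a Lipschitz function $\chi$ on $\mathbb R$, supported in $[\omega,1]$, with $\int\chi=1$. Define
$$b_s=w(c_i-1)[\xi_i]_u\,\Delta^{-1}\chi(s/\Delta-i),\qquad s\in[i\Delta,(i+1)\Delta].$$
This process is continuous. It is adapted, because on each interval it vanishes until $\xi_i$ is known.

*Proof of (i).* Clearly $|b_s|\le C\theta u/\Delta$. The bound $P(|\xi_i|>x)\le C\Delta x^{-\beta}$ gives $E[\xi_i]_u^2\le Cu^2p$. Hence $\|[\xi_i]_u\|_q\le Cup^{1/q}$.

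The map $s\mapsto b_s\in L^q$ is therefore bounded by $C\theta up^{1/q}/\Delta$. It is Lipschitz with constant $C\theta up^{1/q}/\Delta^2$ on each sampling interval, and so on $[0,1]$. It follows that
$$\|b_s-b_r\|_q\le C\theta\frac{up^{1/q}}\Delta\min\Big\{1,\frac{|s-r|}\Delta\Big\}\le C\theta\frac{up^{1/q}}{\Delta^{1+\lambda}}|s-r|^\lambda.$$
Since $1/B(u)=\max\{u/\Delta,\ up^{1/q}/\Delta^{1+\lambda}\}$, this proves (13).

*Proof of (ii).* The increments of $X$ are the independent variables
$$w(T_{c_i}(\xi_i)+\xi_i'),\qquad T_c(x)=x+(c-1)[x]_u.$$
By stability, $\mathsf Q$ is the law of the variables $w(c_i\xi_i+\xi_i')$.

Let $g$ be the density of $\xi_i$. It is a rescaling of $f$, so $|xg'(x)|\le C_0g(x)$. The map $T_c$ is increasing, with slope $c$ on $[-u,u]$ and slope $1$ elsewhere. Thus $T_c(\xi_i)$ and $c\xi_i$ have the same density on $\{|y|<cu\}$. On $\{|y|>cu\}$ their densities are, respectively,
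$$g(|y|-(c-1)u)\qquad\text{and}\qquad c^{-1}g(|y|/c).$$
The ratio of the two arguments is $c-(c-1)cu/|y|$, which lies between $1$ and $c$. So the logarithm of the ratio of the densities is at most $(C_0+1)|\log c|$ in absolute value.

The squared Hellinger distance $\int(\sqrt{g_1}-\sqrt{g_2})^2$ between the two laws is therefore at most
$$C(c-1)^2P(|\xi_i|>u)\le C(c-1)^2\min\{1,p\}.$$
Adding the independent variable $\xi_i'$ and multiplying by $w$ cannot increase this distance. Squared Hellinger distance is subadditive over products and dominates $\mathrm{TV}^2$ [Ts, Section 2.4]. This proves (14). ∎

### Proof of Theorem 1(c)

Given $v,w>0$, choose $\omega\in(0,1)$ with $1-\omega<(v/w)^\beta$. Define $c>0$ by $\omega c^\beta+1-\omega=(v/w)^\beta$.

Apply Lemma 4 with $c_i=c$ on the $2m$ sampling intervals of the window, $c_i=1$ elsewhere, and $u=L\Delta^{\varpi(0)}$ for a fixed $L\ge1$. By (1), $B(u)\ge1/L$. By (13), the resulting model, which has $\sigma\equiv w$, belongs to $\mathcal M(K_L)$ for some $K_L$ independent of $n$. Hence $\liminf_n\mathsf P(w\in\mathcal C_n)\ge1-\alpha$.

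Under $\mathsf Q$, the increments in the window have the same law as under $P_v$. By (14),
$$\mathrm{TV}(\mathsf P,\mathsf Q)^2\le Cm\Delta u^{-\beta}\le CL^{-\beta}h/h_n^*,$$
with $C$ independent of $L$. Along the subsequence, therefore,
$$\liminf_nP_v(w\in\mathcal C_n)\ge1-\alpha-CL^{-\beta/2}.$$
Let $L\to\infty$. ∎

### Proof of the lower bound in Theorem 2(b)

For a small constant $\delta\in(0,1]$, put $\eta_s=\delta\varepsilon_n(1-|s-t|/h_n)_+$. Let $\bar\eta_i$ be its average over $[i\Delta,(i+1)\Delta]$. At most $4h_n/\Delta$ of these averages are nonzero.

*First model.* Take $b=0$ and $\sigma_s=(1+\eta_s)^{1/\beta}$. Since $\varepsilon_n=h_n^\kappa$,
$$|\sigma_s-\sigma_r|\le C\delta h_n^\kappa\min\{1,|s-r|/h_n\}\le C\delta|s-r|^\kappa.$$
The model belongs to $\mathcal M(K)$ for small $\delta$. Its increments are independent and distributed as $(1+\bar\eta_i)^{1/\beta}Z_\Delta$.

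*Second model.* Take $\sigma\equiv1$ and the drift of Lemma 4, with
$$w=1,\qquad\omega=\tfrac12,\qquad c_i=(1+2\bar\eta_i)^{1/\beta},$$
and with $u$ defined by $B(u)=\varepsilon_n$. Then $\theta\le C\delta\varepsilon_n$. By (13), this model also belongs to $\mathcal M(K)$ for small $\delta$. Take $X_0=0$ in both models.

The law $\mathsf Q$ in Lemma 4 is exactly the law of the increments in the first model. Moreover, $\min\{1,p(u)\}\le p(u_n)$. Indeed, either $u_n=\Delta^{1/\beta}$ and $p(u_n)=1$, or $u_n=\Delta^{\varpi(a)}$ and $u=u_n$. By (14) and (3),
$$\mathrm{TV}(\mathsf P,\mathsf Q)^2\le C\,\Delta u_n^{-\beta}\,\frac{h_n}\Delta\,\delta^2\varepsilon_n^2=C\delta^2.$$

Fix $\delta$ so small that $\mathrm{TV}\le1/2$. The two values of $\sigma_t$ differ by at least $2c\varepsilon_n$ for some $c>0$. For any estimator, the two probabilities of an error of at least $c\varepsilon_n$ then sum to at least $1-\mathrm{TV}\ge1/2$. This proves the bound in probability, and hence the bound in expectation. ∎

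## 6. Unknown activity index: proof of Theorem 3

Whenever an estimator below is undefined, or an estimate of $\beta$ falls outside $(0,2)$, set it equal to $1$.

**Step 1: estimating $\beta$ at a deterministic threshold.** For $\ell\in\{1,2\}$, let $N_\ell(u)$ be the sum of $\varphi(D/u)$ over the $\lfloor n/(2\ell)\rfloor$ consecutive non-overlapping second differences $D$ of step $\ell\Delta$. Put
$$N(u)=2N_1(u)-N_2(u),\qquad\hat\beta(u)=\log_2\frac{N(u)}{N(2u)}.$$
Suppose $u\ge\Delta^{1/\beta}$ and
$$e_n(u):=\Delta^\kappa+B(u)+p^2+u^{\beta/2}\to0.$$

Apply (9) to each block separately, freezing $\sigma$ at the block's left endpoint $s_j$. Doubling the step changes $B$ by at most a constant factor. The martingale part of $N_\ell(u)$ has variance at most $Cnp=Cu^{-\beta}$. Hence
$$N_\ell(u)=\sum_jG_\varphi(\ell p\sigma_{s_j}^\beta)+O_P\big(u^{-\beta}(\Delta^\kappa+B(u))+u^{-\beta/2}\big).$$
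By (5), $G_\varphi(x)=g_1x+g_2x^2+O(x^3)$, and $g_1>0$ by Lemma 3. The Riemann sums of $\sigma^\beta$ and $\sigma^{2\beta}$ have error $O_P(\Delta^\kappa)$. Therefore
$$N_\ell(u)=\frac1{2u^\beta}\Big(g_1\int_0^1\sigma_s^\beta ds+g_2\ell p\int_0^1\sigma_s^{2\beta}ds+O_P(e_n(u))\Big).$$
The second term cancels in $2N_1-N_2$. The same expansion holds at $2u$, and $\int_0^1\sigma_s^\beta ds\ge K^{-\beta}$. We conclude that
$$\hat\beta(u)-\beta=O_P(e_n(u)).\tag{15}$$

Now let $u\in[u_n^{4/5},8u_n^{4/5}]$. Since $\Delta\le u_n^\beta$, we have $p^2+u^{\beta/2}\le Cu_n^{2\beta/5}$. By (1) and (3), $B(u)\le\varepsilon_nu_n^{(1-\beta/q)/5}$. Since $2/5>1/3\ge a$ and $\kappa>\rho$, for some $\delta>0$ we get
$$e_n(u)\le Cn^{-\rho-\delta}.\tag{16}$$

**Step 2: choosing the tuning parameters.** By (15), the pilot estimator $\beta_0=\hat\beta(\Delta^{1/2})$ converges to $\beta$ at a polynomial rate.

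Let $x_n(\beta)$ be any of the three quantities $u_n^{4/5}$, $u_n$ and $h_n/\Delta$. Each is a power of $n$ whose exponent is locally Lipschitz in $\beta$. Thus $x_n(\beta_0)/x_n(\beta)\to1$ in probability.

In place of $x_n(\beta)$, use the smallest number $2^i$, $i\in\mathbb Z$, that is at least $2x_n(\beta_0)$. With probability tending to one, it lies in $[x_n(\beta),8x_n(\beta)]$. This interval contains at most four such numbers. By a union bound, the $O_P$ estimates for deterministic tuning parameters also hold for these random ones.

Define $\hat\beta$ as $\hat\beta(u)$ at the first of these three values. By (15) and (16), $\hat\beta-\beta=O_P(n^{-\rho-\delta})$. Use the other two values as $u$ and $m$ in $\bar\varphi$, with a window fixed in advance for each $m$. By (12) and (3),
$$\bar\varphi-F(\sigma_\tau)=O_P(p\varepsilon_n),\qquad\sigma_\tau-\sigma_t=O_P(\varepsilon_n).\tag{17}$$

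**Step 3: plugging in.** Write $F_{\beta'}$ for the function $F$ computed with index $\beta'$, and define $\tilde\sigma=F_{\hat\beta}^{-1}(\bar\varphi)$. By (5),
$$F_{\beta'}(s)=\int\big(1-e^{-\Delta|\xi s/u|^{\beta'}}\big)\gamma_\varphi(\xi)\,d\xi.$$
Let $n$ be large, $s\in J$, $\Delta^{1/\beta}\le u\le1$ and $|\beta'-\beta|\le1/\log n$. Then $u^{-\beta'}\le Cu^{-\beta}$, and differentiation under the integral gives $|\partial_{\beta'}F_{\beta'}(s)|\le Cp\log n$. Consequently,
$$\sup_{s\in J}|F_{\hat\beta}(s)-F(s)|=o_P(p\varepsilon_n).$$
Combine this with (17) and the bound $F'\ge cp$ on $J$. For a large constant $M$ and all large $n$,
$$F_{\hat\beta}(\sigma_\tau-M\varepsilon_n)<\bar\varphi<F_{\hat\beta}(\sigma_\tau+M\varepsilon_n)$$
with probability arbitrarily close to one. Since $F_{\hat\beta}$ is increasing, $\tilde\sigma-\sigma_\tau=O_P(\varepsilon_n)$. By (17), $\tilde\sigma-\sigma_t=O_P(\varepsilon_n)$.

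Finally, in the setting of (2) we have $\log(\sigma_t/D_{(k)})=O_P(\log n)$. Since $(\hat\beta-\beta)\log n\to0$ in probability and $c_\beta$ is continuous in $\beta$, replacing $\beta$ by $\hat\beta$ multiplies the pivot by $1+o_P(1)$. ∎
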